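\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{state}{Theorem}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\DeclareMathOperator{\hght}{ht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\def\a{\alpha}\def\b{\beta}\def\l{\lambda}\def\th{\theta}\def\s{\sigma}
\def\A{\mathcal A}\def\B{\mathcal B}\def\P{\mathcal P}\def\U{\mathcal U}\def\O{\mathcal O}
\def\g{\mathfrak g}\def\o{\mathfrak o}\def\L{\mathfrak L}\def\F{\mathbb F}

\begin{document}
\title{Fourier coefficients of the Cherednik kernel as local zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R$ be a finite irreducible reduced root system. By a weight we mean an element of its root lattice $Q$. This paper computes the Fourier coefficients of the Cherednik kernel
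$$
K(q,t)=\prod_{\a\in R^+}\prod_{i\ge0}\frac{(1-q_\a^ie^\a)(1-q_\a^{i+1}e^{-\a})}{(1-tq_\a^ie^\a)(1-tq_\a^{i+1}e^{-\a})}.
$$
For the \emph{standard} kernel, $\th$ denotes the highest root and $q_\a=q$. For the \emph{twisted} kernel, $\th$ denotes the dominant short root and $q_\a=q^{|\a|^2/|\th|^2}$. The two kernels agree if $R$ is simply laced or if $q=0$. Let $c_\l(q,t)$ be the coefficient of $e^\l$ in $K(q,t)$ divided by the constant term, and put
$$
h=\hght(\th)+1,\qquad u=qt^h,\qquad \bar c_\l=t^{-\hght(\l)}c_\l(q,t),\qquad \A_k(\l)=\{\a\in R\mid(\l,\a^\vee)=k\}.
$$

The main theorem of Ion's paper \cite[Theorem 3]{II} evaluates $\bar c_\l$ when $q=0$ and $\l$ is small. The answer, written $(1-t^{\aleph_\l})$, is a sum of at most three products whose exponents are tabulated for each root system. We remove both restrictions. A single formula gives $c_\l(q,t)$ for every weight and every $q$, and its proof does not use the classification of small weights. We then derive closed two-parameter formulas for all small weights outside type $A$, apart from six Weyl group orbits.

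Let $\g$ be the simple Lie algebra whose coroots form $R$, and let $e_\a$ be the Chevalley root vector with coroot $\a$. Let $v_0$ be the highest weight vector of the basic representation of the affinization of $\g$, let $v_\l$ be its translate by $\l$, and write $\langle v\rangle$ for the coefficient of $v_0$ in $v$. Define
$$
\Theta_\l(x)=\langle g_xv_\l\rangle,\qquad g_x=\prod_{\a\in R,\ 0<k<(\l,\a^\vee)}\exp(x_{\a,k}\,e_\a z^k),
$$
with the factors in any fixed order. This is a polynomial with integer coefficients. In type $A_1$, for instance, $\pm\Theta_{m\a}$ is the generic Hankel determinant of size $m$.

\begin{state}\label{T1}
Let $F$ be a non-archimedean local field with ring of integers $\o$, uniformizer $\varpi$, and residue field $\F$ of cardinality $t$. For the twisted kernel and every weight $\l$,
$$
c_\l(q,t)=t^{\hght(\l)}\int u^{\val\Theta_\l(x)}\,dx
$$
as power series in $q$. Here $x_{\a,k}$ runs over $\o$ if $\a$ is positive and over $\varpi\o$ if $\a$ is negative, and $dx$ is the Haar probability measure. For the standard kernel of a system that is not simply laced, the same formula holds with the ramified group of Section \ref{groups} in place of the split group.
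\end{state}

With $u=t^{-s}$ the integral is Igusa's zeta function $\int|\Theta_\l|^s$. Only the roots with $(\l,\a^\vee)\ge2$ enter, each one $(\l,\a^\vee)-1$ times. This explains the weighted counts of negative roots in \cite{II}. For small weights of types $D$ and $E$ the polynomial records the expressions of $\l$ as a sum of roots.

\begin{state}\label{T2}
Assume that $R$ is simply laced and that $(\l,\a)\le3$ for all roots $\a$. Every subset $\mathfrak e$ of $\A_2(\l)\cup\A_3(\l)$ with sum $\l$ splits into mutually orthogonal blocks of size one or two, and
$$
\Theta_\l=\sum_{\mathfrak e}\pm\prod_{B\text{ block of }\mathfrak e}x_B,\qquad x_{\{\b\}}=x_{\b,1},\quad x_{\{\b,\b'\}}=x_{\b,1}x_{\b',2}-x_{\b,2}x_{\b',1}.
$$
The signs are those of the Frenkel--Kac cocycle.
\end{state}

In particular, the weighted count $\mathcal E_{[\l]}$ of \cite{II} is the number of monomials contributed by the minimal expressions.

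\begin{convention}
If $R$ is simply laced, a weight is called normal when $(\l,\a)\le2$ for all roots $\a$. If $R$ is not simply laced, every small weight is called normal. Outside type $A$ this is the terminology of \cite{II}.
\end{convention}

Let $\l$ be normal and let $N$ be its co-length, the least number of roots with sum $\l$. Put $\eta_j=1+(j-1)d$, where $d=2$ in types $B$ and $C$, and $d=4$ in type $F_4$. In the simply laced case, $d+1$ is the number of ways of writing the sum of two orthogonal elements of $\A_2(\l)$ as a sum of two roots. The value of $d$ plays no role if $N\le1$. Let $\Lambda_d$ be the linear form on polynomials in $w$ given by
$$
\Lambda_d(w^j)=\prod_{i=1}^j\frac{1-ut^{1-\eta_i}}{1-ut^{-\eta_i}}.
$$

\begin{state}\label{T3}
For the standard kernel and a normal weight $\l$ there are explicit integers $a_1,\dots,a_N$ such that
$$
c_\l(q,t)=t^{\hght(\l)}\,\Lambda_d\Bigl(\prod_{j=1}^N(1-wt^{a_j})\Bigr).
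$$
If $R$ is simply laced they are determined by
\begin{equation}\label{rule}
\sum_{j=1}^Nt^{a_j}=\sum_{j=1}^Nt^{-\eta_j}+(t-1)\,t^{-\eta_N}\sum_{\b\in\A_2(\l)\cap R^-}t^{r(\b)},
\end{equation}
where $r(\b)$ is the number of $\b'\in\A_2(\l)$ for which $\b-\b'$ is a positive root. For the other types they are given in Section \ref{rest}.
\end{state}

At $q=0$ the form $\Lambda_d$ is evaluation at $w=1$, so $\bar c_\l=\prod(1-t^{a_j})$. A nonzero product of this shape determines its exponents, by its degree and its cyclotomic factors. Hence the $a_j$ are the entries of Ion's aggregate vector whenever $c_\l(0,t)\ne0$. For simply laced systems, \eqref{rule} is therefore the type-free description of the defect data that was left open in \cite[\S3.3]{II}.

Propositions \ref{classical} and \ref{two} give closed formulas for all non-normal small weights of type $D$, and for the symbol $[2]$ in type $E$. For the six orbits with symbol $[2,1]$ or $[2^2]$ in type $E$ we prove nothing more explicit than Theorems \ref{T1} and \ref{T2}.

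Finally, \cite[Theorem 4]{II} extends to all representations. Let $p_\mu(t)$ be the proportion of the points $x$ over $\F$, with $x_{\a,k}=0$ for $\a$ negative, at which $\Theta_\mu(x)\ne0$. Let $E(V_\l)$ be the generalized exponent polynomial of $V_\l$ and $m_{\l\mu}$ its weight multiplicities.

\begin{state}\label{T4}
For every weight $\mu$ we have $c_\mu(0,t)=t^{\hght(\mu)}p_\mu(t)$. For every dominant weight $\l$,
$$
E(V_\l)=\sum_\mu m_{\l\mu}\,t^{\hght(\mu)}p_\mu(t).
$$
\end{state}

Like Ion's formula, this one does not display the positivity of the coefficients of $E(V_\l)$.

The closest earlier two-parameter formulas are those of Bazlov \cite{Ba} for roots, of Ion \cite{Ion} for sums of two orthogonal short roots, and the first layer formulas in type $A$ \cite{St1,LXZ}. Coefficients of characters, rather than of monomials, are studied in \cite{St2,DT}. Theorem \ref{T4} is close in substance to the known count of based maps from $\mathbb P^1$ to a flag variety; see \cite{BFK}, and \cite{BEMSV} for a recent product formula in type $A$. The idea that affine products such as $K(q,t)$ count bundles on surfaces is due to Kapranov \cite{Kap} and Braverman--Finkelberg--Kazhdan \cite{BFK}, and Section \ref{integral} adapts the classical functional equation of constant terms. For dominant normal weights, Theorem \ref{T1} leads to zeta functions computed by Igusa \cite{Ig}. For Hankel determinants see also \cite{Do}. The product in Theorem \ref{T3} is modelled on the factorization theorem for rook numbers \cite{GJW,Ha}, and related products occur in \cite{Br}. We have not found Theorem \ref{T1} or Theorem \ref{T3} in the literature.

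\section{Recurrence relations}

Let $\a_1,\dots,\a_n$ be the simple roots. Put $\a_0=\delta-\th$, $e^\delta=q$, $\hght(\delta)=h$, and $(\mu,\a_0^\vee)=-(\mu,\th^\vee)$. A family $(Y_\mu)$ indexed by weights is always extended by $Y_{\mu-j\delta}=u^jY_\mu$. For $0\le i\le n$ consider the relations
\begin{equation}\label{rec}
Y_\mu-Y_{\mu-\a_i}=t^{1-k}\bigl(Y_{\mu-k\a_i}-Y_{\mu-(k-1)\a_i}\bigr),\qquad k=(\mu,\a_i^\vee)\ge1.
\end{equation}
For $k=1$ this says $Y_\mu=Y_{\mu-\a_i}$. The following lemma is due to Cherednik \cite{Ch} and Ion \cite{Ion}.

\begin{Lm}\label{unique}
The family $\bar c$ satisfies \eqref{rec}. Conversely, let $\Gamma$ be a saturated set of weights and $(Y_\mu)_{\mu\in\Gamma}$ a family of power series in a root of $u$, with $Y_0=1$. Assume \eqref{rec} for $i\ge1$, and for $i=0$ at the weights $s_\th\l$ with $\l\ne0$ dominant. Then $Y=\bar c$ on $\Gamma$.
\end{Lm}

\begin{proof}
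The kernel is the product of $(1-e^a)/(1-te^a)$ over the positive real affine roots $a$. So $(1-te^{\a_i})K=(1-e^{\a_i})K'$ with $K'$ invariant under $s_i$. On the right, $e^\mu$ and $e^{s_i\mu+\a_i}$ have opposite coefficients. Hence $c_\mu-tc_{\mu-\a_i}=tc_{s_i\mu}-c_{s_i\mu+\a_i}$, which is \eqref{rec}.

Let $\Delta=Y-\bar c$. Take $\l\ne0$ dominant and assume that $\Delta$ vanishes at all shorter weights. On $W\l$ the relations reduce to $\Delta_\mu=t^{1-k}\Delta_{s_i\mu}$. Those with $i\ge1$ make each $\Delta_\mu$ a power of $t$ times $\Delta_\l$. The one with $i=0$ gives $\Delta_{s_\th\l}=t^{1-k}u^k\Delta_\l$ with $k>0$. Therefore $\Delta$ vanishes on $W\l$.
\end{proof}

\section{The polynomials}

\subsection{Notation}
The element $z^\l$ acts on $\g[z,z^{-1}]$, multiplying $e_\a$ by $z^{(\l,\a^\vee)}$. Represent this translation by a product $n_\l$ of elements $\exp(e)\exp(-f)\exp(e)$, where $e,f$ are Chevalley generators of the affine algebra. Then $v_\l=n_\l v_0$, which is well defined up to sign. In this section $h$ is the dual Coxeter number of $\g$, which is its value for the twisted kernel.

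\subsection{A determinant}\label{det}
Let $W_\l=z^\l\cdot\g[z]$, and let $\pr$ be the projection onto $\g[z]$ along $z^{-1}\g[z^{-1}]$. Set
$$
E^-=\operatorname{span}\{e_\a z^k\mid(\l,\a^\vee)\le k<0\},\qquad E^+=\operatorname{span}\{e_\a z^k\mid0\le k<(\l,\a^\vee)\}.
$$
These spaces have the same dimension. They are complements to $W_\l\cap\g[z]$ in $W_\l$ and in $\g[z]$ respectively. The map $g_x^{-1}\circ\pr\circ g_x:W_\l\to\g[z]$ is the identity on the intersection, so it induces a map $M_x:E^-\to E^+$. Its determinant $D_\l(x)$ in the above bases has integer coefficients.

\begin{Lm}\label{power}
We have $D_\l=\pm\Theta_\l^{2h}$. In particular, $\Theta_\l$ has integer coefficients.
\end{Lm}

\begin{proof}
The affine algebra acts integrably on the semi-infinite wedge space of $\g[z,z^{-1}]$ \cite{PS}. The cocycle of this action comes from the Killing form, so the level is $2h$. The wedge $\omega_0$ of the basis of $\g[z]$ is killed by $\g[z]$. Since $n_\l^{\pm1}$ preserves the integral span of the monomial wedges, $\pm n_\l\omega_0$ is the wedge of the basis of $W_\l$. Thus the coefficient of $\omega_0$ in $g_xn_\l\omega_0$ is, up to sign, the determinant of $\pr\circ g_x:W_\l\to\g[z]$, computed modulo $z^m\g[z]$ for large $m$. As $g_x$ is unipotent on $\g[z]/z^m\g[z]$, this coefficient is $\pm D_\l$.

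The vectors $\omega_0$ and $v_0^{\otimes2h}$ generate integrable highest weight modules with the same highest weight. Such modules are irreducible \cite[Corollary 10.4]{Kac}, so these two are isomorphic. In the second one the same matrix coefficient equals $\Theta_\l^{2h}$. The coefficients of $\Theta_\l$ are rational, hence integral by Gauss's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
If $\b,\b'\in\A_2(\l)\cup\A_3(\l)$, then $\b+\b'$ is neither zero nor a root, because $(\l,\b+\b')\ge4$. So $(\b,\b')\ge0$ and the factors of $g_x$ commute.

In the Frenkel--Kac realization \cite[Theorem 14.8]{Kac} we have $v_\l=\pm e^{-\l}$, and $\sum_k(e_\b z^k)\zeta^{-k-1}$ acts as a vertex operator $\Gamma_\b(\zeta)$, up to a sign that can be absorbed in the variables. The quantity $\langle\Gamma_{\b_1}(\zeta_1)\cdots\Gamma_{\b_m}(\zeta_m)v_\l\rangle$ vanishes unless $\sum\b_i=\l$. In that case it equals, up to a sign depending only on $\l$,
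$$
\prod_{i<j}\varepsilon(\b_i,\b_j)(\zeta_i-\zeta_j)^{(\b_i,\b_j)}\prod_i\zeta_i^{-(\l,\b_i)},
$$
where $\varepsilon$ is the cocycle. Now $(\l,\b_i)=2+\sum_{j\ne i}(\b_i,\b_j)\le3$. So the $\b_i$ are distinct, and each is orthogonal to all the others, except possibly one with which it has scalar product $1$. A single root contributes $\zeta_i^{-2}$ and a pair contributes $\zeta_i^{-2}\zeta_j^{-3}-\zeta_i^{-3}\zeta_j^{-2}$. These give the factors $x_B$. \qed

\section{The integral formula}\label{integral}

\subsection{Groups}\label{groups}
Let $G$ be a simply connected quasi-split $F$-group whose relative coroots form $R$. For the twisted kernel $G$ is split. For the standard kernel and $R=B_n,C_n,F_4,G_2$, it has absolute type $A_{2n-1},D_{n+1},E_6,D_4$. It then splits over a totally ramified cyclic extension $F'$ of degree $2,2,2,3$, which we assume $F$ to have. In every case $h$ is the dual Coxeter number of the absolute type.

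A Chevalley--Steinberg system gives root subgroups $X_\a:F_\a\to G(F)$ with Lie algebras $F_\a e_\a$. Here $F_\a=F'$ if $G$ is not split and $\a$ is long, and $F_\a=F$ otherwise. Write $\o_\a$ and $\varpi_\a$ for the integers and a uniformizer of $F_\a$. The residue field is always $\F$. Put $\epsilon_\a=0$ for $\a$ positive and $\epsilon_\a=1$ for $\a$ negative. Let $U_\l$ be the set of products
$$
g_x=\prod_{0<k<(\l,\a^\vee)}X_\a(x_{\a,k}z^k),\qquad x_{\a,k}\in\varpi_\a^{\epsilon_\a}\o_\a.
$$
By the commutator relations $U_\l$ is a compact group. Commutators raise $k$, so its Haar measure is $dx$.

If $G$ is not split, $\Theta_\l$ and $D_\l$ denote the functions attached to $G\otimes F'$, restricted to $U_\l$. The map $M_x$ is defined over $F$, and $\pm D_\l$ is also its determinant with respect to $\o$-bases of the lattices $\o_\a e_\a z^k$. Indeed, the same change of basis serves for $\a$ and $-\a$, and these occur equally often in $E^+$ and $E^-$. With $\val\varpi=1$, $y^{2h}=u$ and $y^\infty=0$, Lemma \ref{power} gives
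$$
Z_\l:=\int_{U_\l}u^{\val\Theta_\l}dx=\int_{U_\l}y^{\val D_\l}dx\in\mathbb R[[y]].
$$
Clearly $Z_0=1$. By Lemma \ref{unique}, it remains to show that $Z$ satisfies \eqref{rec}.

\subsection{A parahoric subgroup}
Fix $i$. Put $\gamma=\a_i$ if $i\ne0$ and $\gamma=-\th$ if $i=0$. Set $m_\a=\epsilon_\a$ for $\a\ne-\gamma$, and $m_{-\gamma}=\epsilon_{-\gamma}-1$. Bruhat and Tits \cite[\S4.6]{BT} attach to the $i$-th wall of the fundamental alcove a smooth affine $\o$-model $\P$ of $G$ with the following properties.
\begin{enumerate}
\item[(a)] It contains a smooth model $\mathcal T$ of the maximal torus and the groups $X_\a(\varpi_\a^{m_\a}\o_\a)$. Its Lie algebra $\L$ is the direct sum of their Lie algebras.
\item[(b)] The unipotent radical $\mathcal R$ of its special fibre is directly spanned by that of $\mathcal T$ and by the images of $X_\gamma(\varpi_\gamma^{\epsilon_\gamma+1}\o_\gamma)$ and of $X_\a(\varpi_\a^{\epsilon_\a}\o_\a)$, $\a\ne\gamma$.
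\item[(c)] There is a homomorphism $\varphi:\operatorname{Res}_{\o_\gamma/\o}SL_2\to\P$ onto the rank one subgroup of $\gamma$, with $\varphi\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)=X_\gamma(\varpi_\gamma^{\epsilon_\gamma}b)$. Matrices congruent to $1$ modulo $\varpi_\gamma$ reduce into $\mathcal R$.
\end{enumerate}
Consider the rings
$$
\B=\varprojlim(\o/\varpi^N)((z)),\qquad\B_+=\o[[z]],\qquad\B_-=\varprojlim(\o/\varpi^N)[z^{-1}].
$$
For $S$ one of them, let $\U(S)$ be the inverse image of $\mathcal R(S/\varpi)$ in $\P(S)$. It is a normal subgroup. A normal series of $\mathcal R$, followed by the congruence subgroups, gives it a complete filtration whose quotients are, functorially in $S$, sums of copies of $S/\varpi$.

Let $\U^+$ be the compact group of elements of $\U(\B_+)$ that equal $1$ at $z=0$. Since $\F((z))=\F[z^{-1}]\oplus z\F[[z]]$, successive approximation along the filtration gives
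\begin{equation}\label{fact}
\U(\B)=\U(\B_-)\,\U^+,\qquad\U(\B_-)\cap\U^+=1.
\end{equation}

\subsection{Averaging}
Write $\L_\pm=\L\otimes\B_\pm$. For $g\in\P(\B)$, let $\ell(g)$ be the length of the $\o$-module
$$
(\L\otimes\B)\big/(g\L_++z^{-1}\L_-).
$$
It is invariant under $\P(\B_-)$ on the left and under $\P(\B_+)$ on the right. The module is finite modulo $\varpi$, hence finitely generated by completeness. So $\ell(g)=j$ if and only if its reduction modulo $\varpi^{j+1}$ has length $j$. This is a locally constant condition on the image of $g$ in $\P(\B/\varpi^{j+1})$. We may therefore define
$$
\Phi(g)=\int_{\U^+}y^{\ell(ag)}\,da.
$$

\begin{Lm}\label{inv}
The function $\Phi$ is invariant under $\U(\B)$ and $\P(\B_-)$ on the left, and under $\P(\B_+)$ on the right.
\end{Lm}

\begin{proof}
Right invariance is clear. For the rest, each coefficient of $\Phi$ can be computed modulo some $\varpi^N$. There $\U(\B)$ becomes a locally compact group and $\U(\B_-)$ a discrete subgroup, which is cocompact by \eqref{fact}. Hence $\U(\B_-)\backslash\U(\B)$ carries a unique invariant probability measure. As $\U^+$ acts simply transitively, this measure is $da$. The integrand descends to the quotient, so $\Phi$ is left invariant under $\U(\B)$.

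For $p\in\P(\B_-)$ we have $\ell(apg)=\ell(p^{-1}ap\,g)$. Conjugation by $p$ preserves both $\U(\B)$ and $\U(\B_-)$, so it preserves the measure.
\end{proof}

\begin{Lm}\label{const}
Put $e(\mu)=2\hght(\mu)-(\mu,\gamma^\vee)$. Then, with $b$ running over $z\o_\gamma[[z]]$,
$$
\int\Phi\bigl(\varphi\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)z^\mu\bigr)\,db=y^{e(\mu)}Z_\mu .
$$
\end{Lm}

\begin{proof}
If a compact group is the product of two closed subgroups, its Haar measure is the image of the product of theirs. So the left side is the average of $y^{\ell(az^\mu)}$ over the group $I$ generated by $\U^+$ and these elements $\varphi\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.

Let $\Sigma=I\cap z^\mu\P(\B_+)z^{-\mu}$. By (a) and (b), the $k$-th quotient of the $z$-adic filtration of $I$ is the sum of a toral part and of the lattices $\varpi_\a^{\epsilon_\a}\o_\a e_\a z^k$. Such a lattice comes from $U_\mu$ if $k<(\mu,\a^\vee)$, and from $\Sigma$ otherwise. The toral part comes from $\Sigma$. Successive approximation gives $I=U_\mu\Sigma$. Since $\ell(az^\mu)$ is right invariant under $\Sigma$, we may average over $U_\mu$ instead.

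For $g_x\in U_\mu$, the module defining $\ell(g_xz^\mu)$ is the cokernel of $g_x^{-1}\circ\pr\circ g_x:z^\mu\L_+\to\L_+$. As in Section \ref{det}, this is the cokernel of $M_x$ on the lattices spanned by $\varpi_\a^{m_\a}\o_\a e_\a z^k$. Its length is
$$
\val D_\mu(x)-\sum_{\a\in R}m_\a(\mu,\a^\vee)=\val D_\mu(x)+e(\mu).\qedhere
$$
\end{proof}

\subsection{Rank one}
Say that the bundle $\O(a)\oplus\O(b)$ on $\mathbb P^1_\F$ has type $|a-b|$. The next lemma is the classical count of Hankel matrices by rank \cite{Da}.

\begin{Lm}\label{hankel}
Let $\mathcal E$ be a uniformly random extension of $\O$ by $\O(-k)$. For $1\le j\le k$ with $j\equiv k\pmod2$, its type is at least $j$ with probability $t^{1-j}$.
\end{Lm}

\begin{proof}
Write $\mathcal E\cong\O(-p)\oplus\O(p-k)$ with $0\le p\le k/2$, and let $0\le m<k/2$. A nonzero section of $\O(m)$ defines a surjection $H^1(\O(-k))\to H^1(\O(m-k))$. It therefore lifts to $\mathcal E(m)$ with probability $t^{m+1-k}$. So the expected number of nonzero sections of $\mathcal E(m)$ is $S_m=(t^{m+1}-1)t^{m+1-k}$, and $S_{-1}=0$. The actual number is $t^{\max(m-p+1,0)}-1$. Hence
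$$
(t-1)\operatorname{Prob}(p\le m)=S_m-tS_{m-1}=(t-1)t^{2m+1-k}.
$$
Take $j=k-2m$.
\end{proof}

Let $f$ be a function of the type, and let $f_k$ be its mean over the extensions of $\O$ by $\O(-k)$. For $k\le1$ all extensions split, so $f_k=f(|k|)$. The lemma gives
\begin{equation}\label{one}
f_1=f_{-1},\qquad f_k-f_{k-2}=t^{1-k}(f_{-k}-f_{2-k})\quad(k\ge2).
\end{equation}

\subsection{Proof of Theorems \ref{T1} and \ref{T4}}
Let $k=(\l,\gamma^\vee)\ge1$. For $b\in SL_2(\F((z)))$ choose a lift $\tilde b\in SL_2(\B\otimes\o_\gamma)$ and put $f(b)=\Phi(\varphi(\tilde b)z^\l)$. By Lemma \ref{inv} and (c), this does not depend on the lift. The same lemma shows that $f$ is left invariant under $SL_2(\F[z^{-1}])$, and right invariant under the stabilizer of the lattice $L=z^k\F[[z]]\oplus\F[[z]]$. By the Birkhoff decomposition, $f(b)$ depends only on the type of the bundle obtained by gluing $\F[z^{-1}]^2$ to $bL$.

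Take $b=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)\operatorname{diag}(z^{-j},z^j)$ with $c$ uniform in $z\F[[z]]$. The bundle is then a uniformly random extension of $\O(-j)$ by $\O(j-k)$. Lemma \ref{const} gives $f_{k-2j}=y^{e(\l-j\gamma)}Z_{\l-j\gamma}$. Now $e(\l-j\gamma)-e(\l)=2j(1-\hght\gamma)$, which is $0$ if $i\ne0$ and $2hj$ if $i=0$. In both cases
$$
f_{k-2j}=y^{e(\l)}Z_{\l-j\a_i}.
$$
So \eqref{one} is the relation \eqref{rec} for $Z$, and Theorem \ref{T1} follows.

Setting $u=0$, with $G$ split, gives the first part of Theorem \ref{T4}. The second part follows from the identity $E(V_\l)=\sum_\mu m_{\l\mu}c_\mu(0,t)$ of \cite[\S2]{Ion}. \qed

\section{Normal weights of simply laced systems}

We will repeatedly use the identity
\begin{equation}\label{pearson}
\Lambda_d\bigl((1-w)g(w)\bigr)=u\,\Lambda_d\bigl((1-w/t)\,g(wt^{-d})\bigr).
\end{equation}
It holds for all polynomials $g$, as one checks on $g=w^j$.

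\subsection{The graph of a normal weight}
Let $R$ be simply laced, let $\l\ne0$ be normal, and write $\A(\l)=\A_2(\l)$. This set is not empty, since $\l$ is not minuscule. Two distinct elements have scalar product $0$ or $1$, and we join them by an edge in the second case.

For $\a\in\A(\l)$, the weight $\mu=\l-\a$ is the midpoint of $\l$ and $s_\a\l$. So $\mu$ is normal and $\A(\mu)=\A(\l)\cap\a^\perp$. It follows that any set of orthogonal vertices extends to an expression of $\l$ as a sum of $(\l,\l)/2$ orthogonal vertices. Pairing any expression of $\l$ with $\l$ shows that none is shorter, so $N=(\l,\l)/2$.

The graph is connected: if $\l$ is dominant, every vertex reaches $\th$ by adding simple roots. The reflection in the difference of two adjacent vertices fixes $\l$ and exchanges them. Applying this to $\l$ and to $\mu$, we see that the stabilizer of $\l$ is transitive on ordered pairs of orthogonal vertices.

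The common neighbours of such a pair $\a,\b$ are all the roots $\nu$ with $(\nu,\a)=(\nu,\b)=1$. They form $d$ pairs $\{\nu,\a+\b-\nu\}$. Thus $d$ is well defined, and it is the same for $\l$ and $\mu$ when $N\ge3$. If $\l=\b_1+\dots+\b_N$, each neighbour of $\b_1$ is adjacent to exactly one other $\b_j$. So every vertex has $2(N-1)d$ neighbours.

\subsection{Deleting a vertex}
Order the vertices by a generic linear form $\xi$. Let $r_\l(\b)$ be the number of neighbours of $\b$ in $\A(\l)$ that precede it.

\begin{Lm}\label{delete}
For $\a\in\A(\l)$ and $\mu=\l-\a$,
$$
1+(t-1)\sum_{\b\in\A(\l),\ \b\prec\a}t^{r_\l(\b)}=t^{r_\l(\a)}+t^d(t-1)\sum_{\b\in\A(\mu),\ \b\prec\a}t^{r_\mu(\b)}.
$$
\end{Lm}

\begin{proof}
For $\xi$ near $-(\a,\cdot)$ the vertex $\a$ comes first and both sides equal $1$. The two sides can change only when $\xi$ crosses a hyperplane $\xi(\nu)=0$, with $\nu$ a root orthogonal to $\l$, or a hyperplane $\xi(\b-\a)=0$, with $\b\in\A(\mu)$. These hyperplanes are distinct, so we cross them one at a time.

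A crossing of the first kind replaces $\xi$ by $\xi\circ s_\nu$. If $\nu\perp\a$, then $s_\nu$ is an automorphism of both graphs that fixes $\a$, and nothing changes. Otherwise $\a'=s_\nu\a$ is a neighbour of $\a$ and is next to it in the order. Say that $\a'$ follows $\a$ before the crossing. The new left sum is the old sum taken over $\b\prec\a'$, so the left side grows by $(t-1)t^{r_\l(\a)}$. On the right, $r_\l(\a)$ grows by one. The right sum is unchanged, because $\nu$ is not a difference of elements of $\A(\mu)$.

In a crossing of the second kind, $\b$ enters or leaves both sums. On the hyperplane we have $\xi(\nu)+\xi(\a+\b-\nu)=2\xi(\b)$. So exactly $d$ common neighbours of $\a$ and $\b$ precede $\b$. Hence $r_\l(\b)=r_\mu(\b)+d$, and both sides change by the same amount.
\end{proof}

\subsection{Proof of Theorem \ref{T3} for simply laced systems}
Let $A_\l$ be the right side of \eqref{rule}, with $A_0=0$. Take $\xi$ positive on $R^+$, so that $r_\l=r$. If $(\l,\a_i)>0$, then $s_i$ maps $\A(\l)$ onto $\A(s_i\l)$. It preserves the numbers $r$, and the sign of every vertex other than $\a_i$. So $A_{s_i\l}=A_\l$ if $(\l,\a_i)=1$.

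If $(\l,\a_i)=2$, choose $\xi(\a_i)$ so small that the vertices preceding $\a_i$ are the negative ones. With $m=r(\a_i)-\eta_N$, Lemma \ref{delete} gives
$$
A_\l=A_{\l-\a_i}+t^m,\qquad A_{s_i\l}=A_{\l-\a_i}+t^{m+1}.
$$
For $\l$ dominant, $A_\l=\sum_jt^{-\eta_j}$. By induction on $N$, every $A_\l$ is therefore a sum of $N$ powers $t^{a_j}$. The same equations show that $\Pi_\l=\prod_j(1-wt^{a_j})$ satisfies \eqref{rec} for $i\ge1$. So does $Y_\l=\Lambda_d(\Pi_\l)$.

Let $\l_+$ and $\l_-$ be the dominant and antidominant elements of $W\l$. In $A_{\l_-}$ all vertices are counted. Apply Lemma \ref{delete} to the last vertex, which has $r=2(N-1)d$. By induction on $N$ we get $A_{\l_-}=\sum_jt^{(j-1)d}$. For $0\le j\le N$ put
$$
G_j=\prod_{i=0}^{N-j-1}(1-wt^{id})\prod_{i=0}^{j-1}(1-wt^{-1-id}).
$$
Then $G_0=\Pi_{\l_-}$ and $G_N=\Pi_{\l_+}$, and \eqref{pearson} gives $\Lambda_d(G_j)=u\Lambda_d(G_{j+1})$. Hence $Y_{\l_-}=u^NY_{\l_+}$.

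We also have $\bar c_{\l_-}=u^N\bar c_{\l_+}$. Indeed, a lift of the longest element of $W$ identifies $\Theta_{\l_-}$ with $\Theta_{\l_+}$, up to signs. By Theorem \ref{T2} they are homogeneous of degree $N$. In Theorem \ref{T1}, all variables run over $\o$ for $\l_+$ and over $\varpi\o$ for $\l_-$.

By induction on $N$, the difference $\Delta=Y-\bar c$ vanishes at each $\l-\a$ with $\a\in\A(\l)$. As in Lemma \ref{unique}, each $\Delta_\mu$ with $\mu\in W\l$ is then a power of $t$ times $\Delta_{\l_+}$. Since $\Delta_{\l_-}=u^N\Delta_{\l_+}$, they all vanish. \qed

\section{The remaining small weights}\label{rest}

In this section the kernel is the standard one. We use the lists of small weights in \cite[Appendix B]{II}, and Bourbaki's coordinates.

\subsection{Classical root systems}
In type $B_n$ a small weight has coordinates in $\{0,\pm1\}$. In types $C_n$ and $D_n$ the sum of the coordinates is even, and one coordinate is allowed to be $\pm2$. Form a word $\s_\l$ in the letters $+$ and $-$ as follows. Delete the zeros, write the sign of each remaining coordinate, twice for $\pm2$, and append $+$ if the length is odd.

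Let $\s$ be a word of length $2N$ with partial sums $H_0=0,H_1,\dots,H_{2N}$. For $H$ even, define $J_H$ by $J_0=1$ and $J_{H+2}=(1-wt^{-H-1})J_H$. Put
$$
\Pi_\s=J_{H_{2N}}\prod_{\s_j=-}(1-wt^{-H_{j-1}}),\qquad P(\s)=\Lambda_2(\Pi_\s),\qquad P'(\s)=\Lambda_2(w\Pi_\s).
$$
If $H_{2N}<0$, the denominator of $J_{H_{2N}}$ cancels against descents from the heights $-1,-3,\dots,H_{2N}+1$. So $\Pi_\s$ is a product of $N$ factors $1-wt^{a_j}$.

If $H$ denotes the sum of the letters of $\s$, the definition gives, for words of even total length,
\begin{equation}\label{w1}
\Pi_{\s+-\tau}=(1-wt^{-H-1})\Pi_{\s\tau},\qquad\Pi_{\s-+\tau}=(1-wt^{-H})\Pi_{\s\tau},\qquad\Pi_{\s+}=\Pi_{\s-}.
\end{equation}
Also, $\Pi_{-\tau}=(1-w)g(w)$ for a polynomial $g$. Since $J_{H+2}(w)=(1-w/t)J_H(wt^{-2})$, we then have $\Pi_{+\tau}=(1-w/t)g(wt^{-2})$. Applying \eqref{pearson} to $g$ and to $wg$, and then using \eqref{w1}, we obtain
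\begin{gather}
P(-\tau)=uP(+\tau),\qquad t^2P'(-\tau)=uP'(+\tau),\label{w2}\\
uP({+}{+}\s)=P(\s)-P'(\s),\qquad P({-}{-}\s)=uP(\s)-ut^{-1}P'(\s).\label{w3}
\end{gather}

\begin{Prop}\label{classical}
For $\l$ small, $\bar c_\l=P(\s_\l)-\kappa_\l$. Here $\kappa_\l=0$ unless $R=D_n$ and $\l_p=\pm2$ for some $p$. In that case, if $\s^\flat_\l$ is the word formed from the other coordinates,
$$
\kappa_\l=\frac{1-t^{-1}}{1-ut^{1-n}}\,P'(\s^\flat_\l)\cdot
\begin{cases}t^{\,1-n+\sum_{j<p}(1-\l_j)}&\text{if }\l_p=2,\\ u\,t^{-\sum_{j<p}(1+\l_j)}&\text{if }\l_p=-2.\end{cases}
$$
\end{Prop}

\begin{proof}
Let $Y_\l$ be the proposed value. We verify \eqref{rec} and apply Lemma \ref{unique}.

Let $1\le i<n$. For $P(\s_\l)$ the relation is \eqref{w1} if $(\l_i,\l_{i+1})=(1,-1)$. It follows by applying \eqref{w1} twice if the pair is $(2,-1)$ or $(1,-2)$. In all other cases the words involved are equal. The same argument applies to $\kappa_\l$ if $p\ne i,i+1$, since its last factor does not change. If $p\in\{i,i+1\}$, then $\kappa_{s_i\l}=t^{k-1}\kappa_\l$ and $\kappa$ vanishes at the intermediate weights, as required.

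Let $i=n$. In type $C_n$ the relation follows from $\Pi_{\s+}=\Pi_{\s-}$ if $\l_n=1$, and from
$$
P(\s{+}{+})-P(\s)=-t^{-H-1}P'(\s),\qquad P(\s{-}{-})-P(\s)=-t^{-H}P'(\s)
$$
if $\l_n=2$. These are consequences of \eqref{w1}. In type $B_n$ the same two arguments apply, according as the first $n-1$ coordinates have odd or even sum. In type $D_n$ it suffices to show that $Y$ is unchanged by $\l_n\mapsto-\l_n$, which exchanges $\a_{n-1}$ and $\a_n$. This is clear for $\l_n=\pm1$. For $\l_n=\pm2$, the two values of $P$ and the two values of $\kappa$ both differ by $(1-t^{-1})t^{-H}P'(\s)$.

Let $i=0$. In type $C_n$ the relation is \eqref{w2} if $\l_1=-1$, and follows from \eqref{w3} if $\l_1=-2$. In types $B_n$ and $D_n$, the substitution $\varepsilon_1\mapsto\delta-\varepsilon_1$ exchanges $\a_1$ and $\a_0$. So it suffices to show that $Y_{(-\l_1,\l_2,\dots)}=u^{\l_1}Y_\l$. For $\l_1=1$ this is \eqref{w2}. For $\l_1=2$, both $P({-}{-}\s)-u^2P({+}{+}\s)$ and $\kappa_{(-2,\dots)}-u^2\kappa_{(2,\dots)}$ equal $u(1-t^{-1})P'(\s)$.
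\end{proof}

\subsection{The root systems $G_2$ and $F_4$}
For a root of any system, Theorem \ref{T3} holds with $a_1=-1$ if the root is positive and $a_1=0$ if it is negative. This is Bazlov's formula \cite{Ba}, and it also follows at once from Lemma \ref{unique} and \eqref{pearson}. It settles type $G_2$.

In type $F_4$ there remains the orbit of $\varepsilon_1+\varepsilon_2+\varepsilon_3$. For $\l$ in this orbit, $\A_2(\l)$ consists of three pairs with sum $\l$. The set $\A_3(\l)$ is one more such pair, which we count twice. Let $D$ be the number of negative roots in these five pairs. We claim that
$$
(a_1,a_2)=(-1,D-5)\ \text{ if }D\le5,\qquad(a_1,a_2)=(0,D-6)\ \text{ if }D\ge5.
$$

If $\a_i\in\A_k(\l)$, then $s_i$ increases $D$ by $k-1$. For $k\ge2$, the roots $\b=\l-\a_i$ and $\l-(k-1)\a_i$ have the same sign. If $\b$ is positive, then $\hght(\l)>0$, no pair is entirely negative, and $D+k-1\le5$. If $\b$ is negative, then $\hght(\l)\le0$ and $D\ge5$. Either way $a_1$ is the exponent attached to $\b$, and $s_i$ increases $a_2$ by $k-1$. This gives \eqref{rec} for $i\ge1$.

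For $\l$ dominant, $(\l,\th^\vee)=2$, and $\l-\th$ is the only root in the five pairs that is orthogonal to $\th$. So $D=9$ for $s_\th\l$. The relation for $i=0$ reads
$$
\Lambda_4\bigl((1-w)(1-wt^3)\bigr)-u\Lambda_4(1-w/t)=t^{-1}u^2\Lambda_4\bigl((1-w/t)(1-wt^{-5})\bigr)-t^{-1}u\Lambda_4(1-w/t).
$$
By \eqref{pearson}, both sides equal $-ut^{-1}\Lambda_4(w(1-w/t))$. This completes the proof of Theorem \ref{T3}. \qed

\subsection{Weights with symbol $[2]$}
Let $R=E_6,E_7,E_8$, and let $\l=\gamma+\gamma'$ for roots with $(\gamma,\gamma')=1$. Let $m$ be the number of negative roots among $\gamma,\gamma'$. The roots orthogonal to $\gamma-\gamma'$ form a system $R'$ of type $A_5,D_6,E_7$. In it $\l$ is a normal weight with $N=3$ and $d=1,2,4$. Let $\bar c'_\l$ be the function of $u$ and $t$ that Theorem \ref{T3} gives for $R'$.

\begin{Prop}\label{two}
If $\frac{1-u/t}{1-u}(1-\bar c'_\l)=t^{-1}+\sum_{k\ge1}b_ku^{k-1}$, then
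$$
\frac{1-u/t}{1-u}(1-\bar c_\l)=t^{-1}+\sum_{k\ge1}t^{-2\max(k-m,0)}\,b_ku^{k-1}.
$$
\end{Prop}

Since $m\le2$, this expresses $\bar c_\l$ in closed form through the substitution $u\mapsto ut^{-2}$.

\begin{proof}
We have $\A_3(\l)=\{\gamma,\gamma'\}$ and $\A_2(\l)\subset R'$. By Theorem \ref{T2}, $\Theta_\l=\pm x_{\{\gamma,\gamma'\}}\pm\Theta'_\l$, where $\Theta'_\l$ is the polynomial for $R'$ and the two summands have disjoint variables.

Let $f$ be a random element of $\o$, and let $n_k$ be the probability that $\val f\ge k$. Then
$$
\frac{1-u/t}{1-u}\bigl(1-\mathbb E\,u^{\val f}\bigr)=t^{-1}+\sum_{k\ge1}(n_k-n_{k-1}/t)u^{k-1}.
$$
Moreover, $t^k(n_k-n_{k-1}/t)$ is the sum of $\mathbb E\,\psi(f)$ over the characters $\psi$ of $\o$ of conductor $\varpi^k$. Adding to $f$ an independent summand $\varpi^m(x_1x_4-x_2x_3)$, with the $x_j$ uniform in $\o$, multiplies each of these by $t^{-2\max(k-m,0)}$. Now apply Theorem \ref{T1} to $R$ and to $R'$.
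\end{proof}

For example, for the dominant weight in type $E_8$ at $q=0$ we obtain $\bar c_\l=(1-t^{-1})(1-t^{-7}-t^{-11}+t^{-16})$, in agreement with \cite{II}.

\end{document}
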